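\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{The least time lag of a dark matter emulator, and a decisive test with GW170817}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dark matter emulator couples light to the geometry that general relativity gives with dark matter, and gravity waves to the geometry it gives without. This definition does not say how the two geometries are laid over each other, and existing predictions for the time lag each assume one way of doing so. We minimize the lag over all ways in which gravity is nowhere slower than light. For stationary spherical emulators we prove a nonperturbative lower bound and show that it is optimal at leading order. The least lag due to our Galaxy is positive for sources within $90^\circ$ of the Galactic center and zero on the rest of the sky. GW170817 lay at $61^\circ$, and its lag must exceed 9 hours, against the observed 1.74 seconds. At first order we also exclude static axisymmetric emulators, and stationary emulators with no spatial symmetry in which the excess speed of gravity varies with direction by less than a factor of 400. An explicit construction shows that some such condition is necessary. None of the bounds depends on the zero of the potential or on distant masses.
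\end{abstract}

\maketitle

\textbf{1. Introduction}

The motions of galaxies in clusters \cite{Zwi}, the rotation of spirals \cite{Rubin} and weak lensing all call for more gravity than visible matter supplies. One may add dark matter, or one may change gravity, as in MOND \cite{Milg} and its relativistic extension TeVeS \cite{Bek}.

Kahya and Woodard \cite{KW,Kahya} isolated a class of modified theories which they named {\it dark matter emulators}. In these, matter and light couple to the metric $\tilde g$ of general relativity with dark matter, while gravity waves couple to the metric $g$ of general relativity without it. They argued that one coincident detection of gravity waves and light would refute the whole class. Desai, Kahya and Woodard \cite{DKW} computed lags ranging from days to years. The gamma rays from GW170817 then arrived only $1.74\pm0.05$ s after the merger signal \cite{LVC}. Boran et al.\ \cite{Boran} estimated a lag of 400 days and concluded that emulators are falsified. The same event has been used to limit the difference between the post-Newtonian parameters $\gamma$ of the two messengers, at levels from $10^{-6}$ to $10^{-10}$ \cite{LVC,Boran,Wei,Wang}.

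There is a gap in this argument. The definition of an emulator fixes two geometries, but a lag also depends on which event of one is identified with which event of the other. We call this identification the {\it overlay}. Applying a diffeomorphism to $g$ alone preserves the definition and changes the lag. It can also make the speed of gravity depend on direction, which no choice of $\gamma$ describes. A particular theory fixes its overlay through its field equations, but a test of the whole class must allow for all overlays. Ref.~\cite{DKW} chose one, by identifying the Schwarzschild coordinates of the two metrics.

The gauge dependence of the Shapiro delay is well known \cite{Penrose,GW}, and Pitts and Schieve \cite{PS} used gauge freedom to place one light cone inside another. Minazzoli, Johnson-McDaniel and Sakellariadou \cite{MJS} made gauge dependence an objection to the tests above. They showed that the usual delay diverges as distant masses are added, and that the cured delay is not monotonic in the masses. They concluded that no conservative lower bound follows from a subset of the masses without further input.

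We show that the Cherenkov condition, already imposed in Ref.~\cite{DKW}, supplies this input, and we find the best bound it gives for spherical emulators. Section 2 contains this result. Section 3 removes spherical symmetry, and Section 4 applies the bounds to GW170817. We set $G=c=1$.

\vskip 0.3in

\textbf{2. The Least Lag Theorem}

We make three assumptions.
\begin{itemize}
\item[(A1)] Light follows null geodesics of $\tilde g$. The gravity wave pulse arrives at the earliest time allowed by the light cones of $g$.
\item[(A2)] Gravity is nowhere slower than light: every future causal vector of $\tilde g$ is a future causal vector of $g$. This is the condition that matter emits no gravitational Cherenkov radiation \cite{Caves,MN}.
\item[(A3)] In a shell about the Galactic center, both metrics are invariant under the same time translations and rotations, and neither has a horizon or a photon sphere there.
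\end{itemize}
Let $\Delta t$ be the time by which light trails gravity waves emitted with it. By (A2) a gravity wave can keep pace with the photon up to any point of its path. Hence $\Delta t$ is at least the time that can be gained from that point to the observer. This is why distant masses will not enter.

Only light cones matter, so we divide each metric by minus its $tt$ component. Under (A3) the two then take the form
\begin{align}
\tilde g&\propto-dt^2+\tilde N(r)^2dr^2+r^2d\Omega^2,\\
g&\propto-\bigl(dt+w(r)\,dr\bigr)^2+N(F)^2dF^2+F^2d\Omega^2,\qquad F=F(r).
\end{align}
The functions $\tilde N$ and $N$ describe the two geometries. The increasing function $F(r)$ and the function $w(r)$ describe the overlay. We call the overlay {\it static} if $w=0$.

For a metric $-B\,dt^2+A\,d\varrho^2+\varrho^2d\Omega^2$ one has $F=\varrho/\sqrt B$ and $N=\sqrt A/(1-\varrho B'/2B)$. In a weak field this is $1+2M/\varrho$, with $M$ the enclosed mass. We define
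\begin{equation}
q(r)=\tilde N(r)-N(r)\simeq\frac{2M_d(r)}{r}=2v_d^2(r),
\end{equation}
where $M_d$ is the enclosed dark mass and $v_d$ is its contribution to the circular speed. Shifting the relative zero of the two potentials by $\epsilon$ rescales the argument of $N$ by $1+\epsilon$, which changes $q$ only at second order.

The observer is at $r=R_0$ and sees the source at an angle $\theta$ from the Galactic center, so the photon has impact parameter $b=R_0\sin\theta$. The shell is $b\le r\le R$, with $R>R_0$, and the source is on or outside its outer sphere. We assume $1\le N\le\tilde N$ on $[b,R]$, as holds for positive masses, and write $q_*$ for the maximum of $q$ there. Put $\chi_\ell(r)=\sqrt{1-\ell^2/r^2}$ and
\begin{equation}
Q(\ell,x)=\int_\ell^x q(r)\,\chi_\ell(r)\,dr .
\end{equation}
This integral also appears, with boundary terms belonging to their overlay, in Eq.~(46) of Ref.~\cite{DKW}.

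\medskip
\noindent{\bf Theorem 1.} {\it Assume (A1)--(A3) and $0<\theta<\pi/2$. If $\cos\theta\ge\pi q_*$, then for every overlay}
\begin{equation}
\Delta t\ \ge\ T\equiv Q(b,R_0)+Q(b,R)-Q(R_0,R).\label{T}
\end{equation}
{\it If $\cos^3\theta\ge2q_*R/R_0$, then for every static overlay}
\begin{equation}
\Delta t\ \ge\ T_s\equiv Q(b,R_0)+Q(b,R).\label{Ts}
\end{equation}
Nothing is expanded here, and the two metrics need not be close to each other.

\medskip
\noindent{\it Proof.} Define $W$ and $\tilde W$ like $Q$, with $N$ and $\tilde N$ in place of $q$, so that $Q=\tilde W-W$. For a displacement $(dr,d\varphi)$ in a plane through the center, the two travel times are
\begin{equation}
d\tilde t=\sqrt{\tilde N^2dr^2+r^2d\varphi^2},\qquad dt=-w\,dr+\sqrt{N^2dF^2+F^2d\varphi^2}.
\end{equation}
Assumption (A2) says that $dt\le d\tilde t$. Taking $dr=0$ gives $F(r)\le r$. Thus $F_0\equiv F(R_0)\le R_0$ and $F_1\equiv F(R)\le R$.

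For $\ell\le F$ the Cauchy--Schwarz inequality gives
\begin{equation}
\sqrt{N^2dF^2+F^2d\varphi^2}\ \ge\ \ell\,|d\varphi|+N\chi_\ell(F)\,|dF|.\label{CS}
\end{equation}
Equality holds on the circle $F=\ell$, and on geodesics of impact parameter $\ell$, for which $|d\varphi|=\ell N|dF|/(F^2\chi_\ell)$. The same is true for light, with $\tilde N$ and $r$. So if the photon sweeps the angle $\varphi$ between entering the shell and reaching the observer, it takes the time
\[
b\varphi+\tilde W(b,R)+\tilde W(b,R_0).
\]

We need two elementary estimates. The function $\chi_b$ is concave, vanishes at $b$, and equals $\cos\theta$ at $R_0$. Also $0\le-\partial_\ell Q(\ell,R)\le q_*\arccos(\ell/R)$ for $\ell\ge b$. Hence for $b\le x\le R_0$,
\begin{align}
W(b,R_0)-W(b,x)&\ge\tfrac12(R_0-x)\cos\theta,\label{e1}\\
Q(x,R)-Q(R_0,R)&\le\tfrac\pi2\,q_*(R_0-x).\label{e2}
\end{align}

{\it Case $F_0\ge b$.} Send a gravity wave from the photon's point of entry along the geodesic of impact parameter $b$, down to $F=b$. Let it run along the circle $F=b$ and then climb to $F_0$ on another such geodesic. Because $N\le\tilde N$, $F_0\le R_0$ and $F_1\le R$, the two geodesic arcs together sweep at most $\varphi$. The circular arc can therefore be chosen so that the path ends at the observer. The path takes the time $b\varphi+W(b,F_1)+W(b,F_0)+Z$, where $Z=\int_{R_0}^Rw\,dr$. Thus
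\begin{equation}
\Delta t\ge\tilde W(b,R)+\tilde W(b,R_0)-W(b,F_1)-W(b,F_0)-Z.\label{trial}
\end{equation}
For $w=0$ this is at least $T_s$, since $W$ increases with its second argument.

To bound $Z$, integrate $dt\le d\tilde t$ along a different light ray, the one which falls from $R$ to $R_0$ with impact parameter $F_0$. Using (\ref{CS}) with $\ell=F_0$, the angular terms cancel and
\begin{equation}
Z\le\tilde W(F_0,R)-\tilde W(F_0,R_0)-W(F_0,F_1)\le\tilde W(F_0,R)-W(F_0,F_1).
\end{equation}
Insert this in (\ref{trial}). The combination $W(F_0,F_1)-W(b,F_1)$ does not increase with $F_1$, because $\chi_{F_0}\le\chi_b$. We may therefore replace $F_1$ by $R$, which gives
\begin{equation}
\Delta t\ge T+\bigl[W(b,R_0)-W(b,F_0)\bigr]-\bigl[Q(F_0,R)-Q(R_0,R)\bigr].
\end{equation}
By (\ref{e1}) and (\ref{e2}), the first bracket is at least the second when $\cos\theta\ge\pi q_*$.

{\it Case $F_0<b$.} Let the gravity wave follow the photon until it first crosses $r=R_0$, and then run along that sphere to the observer. Over the remaining angle $\varphi'$ it takes the time $F_0\varphi'<b\varphi'$, while the photon takes $b\varphi'+2\tilde W(b,R_0)$. By (\ref{e1}),
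\begin{equation}
\Delta t\ge2\tilde W(b,R_0)\ge Q(b,R_0)+(R_0-b)\cos\theta .
\end{equation}
This is at least $T$ by (\ref{e2}) with $x=b$. Under the second hypothesis it is at least $T_s$, because $(R_0-b)\cos\theta\ge\frac12R_0\cos^3\theta\ge q_*R\ge Q(b,R)$. This completes the proof.

\medskip
From here on we work to first order in the potentials and in $H=\tilde g-g$, inside the ball $r\le R$. The visible matter then cancels in the lag, whatever its shape \cite{DKW}. Along a straight line with unit tangent ${\bf n}$, the lag accumulated is $\int h\,ds$, where
\begin{equation}
h=\tfrac12H_{\mu\nu}k^\mu k^\nu,\qquad k=(1,{\bf n}).
\end{equation}
So $h$ is the excess speed of gravity in the direction ${\bf n}$, and (A2) reads $h\ge0$.

The definition of an emulator says that $H$ has the linearized curvature of the dark halo. If $\Phi$ is the static dark potential, then $H=-2\Phi\,(dt^2+d{\bf x}^2)+2\partial_{(\mu}Y_{\nu)}dx^\mu dx^\nu$, and the vector $Y$ is the overlay.

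If $H$ is time independent, $\partial_tY$ is a Killing vector of flat space. The time dependent part of $Y$ then contributes $c_0+\boldsymbol\alpha\cdot{\bf x}+{\bf n}\cdot({\bf c}+\boldsymbol\Omega\times{\bf x})$ to $h$, with constant coefficients. The first two terms equal $n^in^j\partial_iX_j$ for ${\bf X}=(c_0+\boldsymbol\alpha\cdot{\bf x}){\bf x}-\frac12|{\bf x}|^2\boldsymbol\alpha$. The general stationary emulator therefore has
\begin{equation}
h=-2\Phi+n^in^j\partial_iX_j+{\bf n}\cdot{\bf V},\qquad{\bf V}=\nabla\zeta+\boldsymbol\Omega\times{\bf x},\label{gen}
\end{equation}
with arbitrary ${\bf X}({\bf x})$ and $\zeta({\bf x})$.

If $h$ and $\Phi$ are invariant under a group of rotations or reflections, we may average ${\bf X}$ and ${\bf V}$ over that group. In the spherical case write ${\bf X}=(\xi+2r\Phi)\hat{\bf r}$, ${\bf V}=w\hat{\bf r}$ and $\chi={\bf n}\cdot\hat{\bf r}$. Since $q=2r\Phi'$,
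\begin{equation}
h=(q+\xi')\chi^2+\frac\xi r(1-\chi^2)+w\chi.\label{sph}
\end{equation}
Here $F=r-\xi$, and we allow piecewise smooth overlays. The overlay of Ref.~\cite{DKW} is $\xi=-r\Phi$, $w=0$. An isotropic one, as in TeVeS, is $\xi=-2r\Phi$, $w=0$.

\medskip
\noindent{\bf Theorem 2.} {\it At first order, for a spherical halo with $q\ge0$, the infimum of the lag accumulated inside $r=R$, over spherical overlays with $h\ge0$, is:}
\begin{center}
\begin{tabular}{l|c|c}
 & $\theta\le\pi/2$ & $\theta>\pi/2$\\ \hline
stationary overlays & $T$ & $0$\\
static overlays & $T_s$ & $\int_{R_0}^Rq\,(\chi_b-|\cos\theta|)\,dr$
\end{tabular}
\end{center}

\noindent{\it Proof.} Along a straight line, $\xi'\chi^2+(\xi/r)(1-\chi^2)=d(\xi\chi)/ds$. Write $\xi_0=\xi(R_0)$ and $\xi_1=\xi(R)$. For $\theta\le\pi/2$ the lag inside $R$ is
\begin{equation}
\Delta=T_s+\xi_0\cos\theta+\xi_1\chi_b(R)-Z.\label{D1}
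\end{equation}
For a ray which falls from $R$ to $R_0$ with impact parameter $\ell\le R_0$, the lag is
\begin{equation}
\Delta_\ell=Q(\ell,R)-Q(\ell,R_0)-\xi_0\chi_\ell(R_0)+\xi_1\chi_\ell(R)-Z.\label{D2}
\end{equation}
Setting $\chi=0$ in (\ref{sph}) shows that $\xi\ge0$. Subtracting $\Delta_{R_0}\ge0$ from (\ref{D1}) then gives $\Delta\ge T$.

For the converse, fix $\ell<R_0$, put $m=r\sqrt{r^2-\ell^2}$, and on $[R_0,R]$ choose
\begin{equation}
\xi(r)=m(r)\int_r^R\frac{q(y)}{m(y)}\,dy,\qquad w=\frac{2\xi}{r\chi_\ell}.
\end{equation}
Since $m'/m=(1+\chi_\ell^{-2})/r$, Eq.~(\ref{sph}) becomes a perfect square,
\begin{equation}
h=\frac{\xi}{r\chi_\ell^2}\,(\chi+\chi_\ell)^2\ge0.\label{square}
\end{equation}
For $r<R_0$ take $w=0$ and $\xi=\xi_0r/R_0$, which gives $h=q\chi^2+\xi_0/R_0\ge0$.

An infalling ray of impact parameter $\ell$ has $\chi=-\chi_\ell$, so $\Delta_\ell=0$. For $\theta>\pi/2$ the photon is such a ray, with $\ell=b$, and its lag vanishes. For $\theta\le\pi/2$, let $\ell\to R_0$. We have $\xi_1=0$, and $\xi_0\to0$ because $\int dy/m\le\pi/2\ell$. Then $\Delta_\ell=0$ gives $Z\to Q(R_0,R)$, and so $\Delta\to T$.

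For static overlays, $h\ge0$ is equivalent to $\xi\ge0$ and $\xi'\ge-q$. If $\theta\le\pi/2$, Eq.~(\ref{D1}) is least for $\xi=0$. If $\theta>\pi/2$, the lag is (\ref{D2}) with $\ell=b$ and $Z=0$. The inequality $\xi_0\le\xi_1+\int_{R_0}^Rq\,dr$ then gives the stated bound. It is attained by $\xi=\int_r^Rq\,dy$, continued inside $R_0$ as before. This completes the proof.

\medskip
The overlays (\ref{square}) have a familiar member. For a point mass, with $\ell=0$ and $R=\infty$, one finds $h=(M/r)(1+\chi)^2$. This is the Schwarzschild metric in ingoing Kerr--Schild form, in which infalling radial rays suffer no delay.

\vskip 0.3in

\textbf{3. Emulators Without Spherical Symmetry}

The bound $T$ survives on average when all symmetry is dropped. The results of this section are at first order, and all but the last assume (A1) and (A2).

\medskip
\noindent{\bf Theorem 3.} {\it Let the halo have any shape. Let $H$ be arbitrary, provided that it and its first three derivatives stay bounded in time. Average the lag over arrival times, and over rotations of the observer and line of sight about the Galactic center. For $\theta\le\pi/2$ this average is at least $T$, computed with $q=2M_d(r)/r$.}

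\medskip
\noindent{\it Proof.} The lag inside $R$ and the curvature are both linear in $H$, and the condition $h\ge0$ is preserved by averaging. The average of $H$ is stationary and spherical. Its curvature is that of the spherically averaged potential, which obeys $r\Phi'=M_d/r$ by Gauss's law. Theorem 2 now applies. If the time average does not converge, the same argument applies along convergent subsequences, which exist by the Arzel\`a--Ascoli theorem. The bound then holds for the lower limit.

\medskip
The next two results concern the actual line of sight. Use cylindrical coordinates $(\varpi,\phi,z)$ with the observer $O$ at $\varpi=R_0$, $z=0$, and let $\beta$ be the Galactic latitude of the source. For $\theta<\pi/2$ the line of sight returns to $\varpi=R_0$ at a point $E$, at distance
\begin{equation}
L=2R_0\cos\theta/\cos^2\beta .
\end{equation}
We take $R$ large enough that the ball contains $E$. Let $\langle\Phi\rangle_{\rm ray}$ be the mean of $\Phi$ on the segment $OE$. Let $\langle\Phi\rangle_{\rm vert}$ be its mean on the vertical segment from $O$ to the height of $E$.

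\medskip
\noindent{\bf Theorem 4.} {\it Let $\Phi$ and $H$ be time independent, axisymmetric, and invariant under $t\to-t$ and under $\phi\to-\phi$. Then for $\theta<\pi/2$,}
\begin{equation}
\Delta t\ge2L\Bigl[\cos^2\!\beta\ \frac{\Phi_O+\Phi_E}{2}+\sin^2\!\beta\ \langle\Phi\rangle_{\rm vert}-\langle\Phi\rangle_{\rm ray}\Bigr].\label{axi}
\end{equation}

\noindent{\it Proof.} By symmetry we may take ${\bf V}=0$ and $X_\phi=0$ in (\ref{gen}), with $X_\varpi$ and $X_z$ independent of $\phi$. The unit vector from $O$ to $E$ has $\varpi$ component $-\cos\theta$ at $O$ and $+\cos\theta$ at $E$. Therefore
\begin{equation}
\int_O^Eh\,ds=-2L\langle\Phi\rangle_{\rm ray}+\cos\theta\,\bigl[X_\varpi(O)+X_\varpi(E)\bigr]+\sin\beta\,\bigl[X_z(E)-X_z(O)\bigr].
\end{equation}
In the azimuthal direction, $h\ge0$ says $X_\varpi\ge2\varpi\Phi$. So the second term is at least $L\cos^2\!\beta\,(\Phi_O+\Phi_E)$. In the vertical direction it says $\partial_zX_z\ge2\Phi$. Integrating this along $\varpi=R_0$ shows that the third term is at least $2L\sin^2\!\beta\,\langle\Phi\rangle_{\rm vert}$. This proves (\ref{axi}).

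\medskip
Spatial symmetry can be traded for a limit on anisotropy. We say that an emulator has {\it anisotropy at most $K$} if $\max_{\bf n}h\le K\min_{\bf n}h$ at each point. An isotropic excess speed has $K=1$.

Take the last stretch of the photon's path, now of any length $L$ that fits in the ball. Let $s\in[0,L]$ run along it, and let $x$ run along any perpendicular direction. In the $(s,x)$ plane define
\begin{equation}
a(s)=\frac{2s(L-s)}{L\sqrt K},\qquad\psi=\frac{(a-|x|)^2}{4a}\ \text{ for }|x|<a,\qquad\psi=0\ \text{ elsewhere}.
\end{equation}

\noindent{\bf Theorem 5.} {\it A stationary emulator with anisotropy at most $K$ on the support of $\psi$ has}
\begin{equation}
\Delta t\ \ge\ 2\int\psi\,(\partial_s^2+\partial_x^2)\Phi\ ds\,dx\ \ge\ \frac{2L^3}{45K}\,\min_{{\rm supp}\,\psi}(\partial_s^2+\partial_x^2)\Phi.\label{pinch}
\end{equation}

\noindent{\it Proof.} We use $\psi$ as an Airy stress function, as in plane elasticity. The tensor with components $S_{ss}=\psi_{xx}$, $S_{sx}=-\psi_{sx}$, $S_{xx}=\psi_{ss}$ is divergence free as a distribution. The gradient of $\psi$ is bounded and vanishes on $|x|=a$, and $\psi_x$ jumps by $-1$ across the ray. Differentiating gives
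\begin{equation}
S=-\delta(x)\,\hat{\bf s}\hat{\bf s}+\rho\,{\bf u}{\bf u}+p\,\hat{\bf x}\hat{\bf x},\qquad
\rho=\frac1{2a},\quad{\bf u}=\hat{\bf s}+\frac{a'x}{a}\hat{\bf x},\quad p=\frac{a''}4\Bigl(1-\frac{x^2}{a^2}\Bigr),
\end{equation}
on the support of $\psi$. Since $|aa''|\le2/K$, we have $|p|\le\rho/K$.

Write (\ref{gen}) as $h=h_{ij}n^in^j+{\bf n}\cdot{\bf V}$, with $h_{ij}=-2\Phi\delta_{ij}+\partial_{(i}X_{j)}$. The term in ${\bf X}$ integrates to zero against $S$, so
\[
\int h_{ij}S_{ij}=-2\int\psi\,(\partial_s^2+\partial_x^2)\Phi .
\]
Next, the vector $\rho{\bf u}-\delta(x)\hat{\bf s}$ has components $(\psi_{xx},-\psi_{sx})$. Its integral against ${\bf V}$ is $\int\psi_x(\partial_sV_x-\partial_xV_s)$, which vanishes because the curl of ${\bf V}$ is constant. Combining the two identities,
\begin{equation}
\int_0^Lh\,ds=2\int\psi\,(\partial_s^2+\partial_x^2)\Phi+\int\Bigl[\rho\,(h_{ij}u^iu^j+{\bf u}\cdot{\bf V})+p\,h_{xx}\Bigr].\label{id}
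\end{equation}

Put ${\bf u}=u\,{\bf n}$, with $u\ge1$. The quantity $h_{ij}n^in^j$ is the mean of $h({\bf n})$ and $h(-{\bf n})$, so it lies between $0$ and $\max h$. Hence
\[
h_{ij}u^iu^j+{\bf u}\cdot{\bf V}=u\,h({\bf n})+u(u-1)\,h_{ij}n^in^j\ge\min h,\qquad p\,h_{xx}\ge-\frac\rho K\max h.
\]
The last integrand in (\ref{id}) is therefore nonnegative. Finally, $\int\psi\,ds\,dx=\int a^2ds/6=L^3/45K$. This proves (\ref{pinch}).

\medskip
Conditions of this kind cannot be avoided.

\medskip
\noindent{\bf Theorem 6.} {\it For any smooth $\Phi$ on the ball and any direction, there is a static overlay with $h\ge0$ in which all rays in that direction have zero lag inside the ball. The power $1/K$ in Theorem 5 cannot be improved. Without (A2) the lag can be given any value.}

\medskip
\noindent{\it Proof.} Let $s$ and $x^A$ be Cartesian coordinates along and across the direction, with origin at the center. Take ${\bf V}=0$ and
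\begin{equation}
X_s=2\int_0^s\Phi\,ds',\qquad X_A=\Lambda x_A-\int_0^s\partial_AX_s\,ds' .
\end{equation}
Then $h_{ss}=h_{sA}=0$. The block $h_{AB}$ is $\Lambda\delta_{AB}$ plus a bounded tensor, so it is nonnegative once $\Lambda$ exceeds a value of the order of the potential and its scaled derivatives. This proves the first claim.

Now add the constant $\epsilon=\sup h/(K-1)$ to $h$, by adding $\epsilon{\bf x}$ to ${\bf X}$. The result has anisotropy at most $K$, and a lag inside the ball of at most $2R\epsilon$, which is of order $1/K$.

Lastly, the term $\nabla\zeta$ in (\ref{gen}) shifts the lag by the difference of $\zeta$ between the endpoints, and this is arbitrary if $h$ may be negative. This completes the proof.

\vskip 0.3in

\textbf{4. A Decisive Test with GW170817}

GW170817 occurred in NGC 4993, at a distance $D\simeq40$ Mpc \cite{LVC}. Its position gives $\theta=61.3^\circ$ and $\beta=39.3^\circ$. With $R_0=8.1$ kpc, the impact parameter is $b=7.1$ kpc. We take $R=20$ kpc, so that only the measured part of the rotation curve is used.

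The halo fitted by Eilers et al.\ \cite{Eilers} has $v_d$ rising from about 130 km/s at $b$ to about 160 km/s at $R$. We keep only the weaker statement that $v_d\ge100$ km/s on this range. Then $q\ge q_0=2.2\times10^{-7}$, and $q_0\times1\ {\rm kpc}=2.29\times10^4$ s. The angular conditions of Theorem 1 hold by a wide margin.

Both $T$ and $T_s$ are integrals of $q$ against nonnegative weights, so we may replace $q$ by $q_0$. Then
\[
Q(\ell,x)=q_0\Bigl[\sqrt{x^2-\ell^2}-\ell\arccos(\ell/x)\Bigr].
\]
In units of $q_0\,$kpc this gives $Q(b,R_0)=0.33$, $Q(b,R)=10.12$ and $Q(R_0,R)=8.94$. Hence $T\ge1.5\,q_0\,$kpc and $T_s\ge10.4\,q_0\,$kpc.

To evaluate Theorems 4 and 5 we take $\Phi$ to be spherical, as in the fit. The overlay need not be.

In (\ref{axi}) we have $L=13.0$ kpc and $\cos^2\beta=0.599$. The weight multiplying $\Phi'(r)$ is again nonnegative, for two reasons. Each point of the vertical segment is at least as far from the center as the point of the ray at the same height. Also, $E$ is the farthest point of the ray, and more than half of the ray lies inside $R_0$. We may therefore put $\Phi=\frac12q_0\ln r$. With $r$ in kpc, the means of $\ln r$ are 2.269 on the endpoints, 2.227 on the vertical segment and 2.111 on the ray. The bound is $1.84\,q_0\,$kpc.

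In (\ref{pinch}) we take $L=2R_0\cos\theta=7.8$ kpc, with $x$ normal to the plane containing the ray and the Galactic center. The support of $\psi$ then lies in $b\le r\le R_0$. A nonnegative dark density gives $\Phi''\ge-2\Phi'/r$, so
\begin{equation}
(\partial_s^2+\partial_x^2)\Phi=\Bigl(1-\frac{b^2}{r^2}\Bigr)\Phi''+\Bigl(1+\frac{b^2}{r^2}\Bigr)\frac{\Phi'}r\ \ge\ \frac{q_0}{2R_0^2}\,(3\sin^2\theta-1).
\end{equation}
The bound is $0.208\,q_0\,{\rm kpc}/K$.

The results are as follows.
\begin{center}
\begin{tabular}{l|c|c}
Class of emulators & Theorem & Lag of GW170817 is at least\\ \hline
static, spherical & 1, 2 & $2.3\times10^5$ s\\
stationary, spherical & 1, 2 & $3.4\times10^4$ s\\
static, axisymmetric & 4 & $4.2\times10^4$ s\\
stationary, no spatial symmetry, anisotropy $\le K$ & 5 & $4.7\times10^3\ {\rm s}/K$\\
arbitrary, averaged over equivalent sight lines & 3 & $3.4\times10^4$ s
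\end{tabular}
\end{center}

Cosmic rays do not enforce (A2) exactly. They allow gravity to be slower than light by a fraction $\eta$, and Moore and Nelson \cite{MN} find $\eta<2\times10^{-15}$. Multiplying all gravity wave travel times by $1-\eta$ restores (A2), and replaces $h$ by $h+\eta$, to which $K$ then refers. Each bound is lowered by $\eta D$, which is about 8 s.

The limit of Ref.~\cite{MN} was derived for a constant speed and for gravitons of very high energy. Applying it at every point and in every direction is an assumption, as it was in Ref.~\cite{DKW}. There is room to spare, since the first three rows need only $\eta\lesssim8\times10^{-12}$.

The observed lag of 1.74 s thus excludes the first three classes by four orders of magnitude or more. To save any of them, the gamma rays would have had to leave the source more than nine hours before the merger. If the gamma rays were not emitted before the merger, the fourth class is excluded for $K\le400$. By the last row, any surviving emulator must give our line of sight less than $3\times10^{-4}$ of the mean lag of equivalent lines, counting the allowance for $\eta$.

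The position of the event was essential. GRB 070201, the main example of Ref.~\cite{Kahya}, lay at $\theta=119^\circ$. Ref.~\cite{DKW} found that the Milky Way contributes 407 days to its lag. By Theorem 2, a stationary spherical emulator with the same halo, and with gravity nowhere slower than light, can make that contribution vanish.

\vskip 0.3in

\textbf{5. Conclusion}

The two geometries of a dark matter emulator do not determine the time lag. Together with the Cherenkov condition they do determine a least lag, which we have found for spherical emulators in every direction on the sky. The bound is nonperturbative, is optimal at leading order, and involves only the dark mass enclosed at radii between 7 and 20 kpc in the case of GW170817. It is a conservative bound from a subset of the masses, of the kind that Ref.~\cite{MJS} found lacking.

The exclusion reported in Ref.~\cite{Boran} therefore extends from particular overlays to all stationary spherical ones, all static axisymmetric ones, and all stationary ones of moderate anisotropy. Our lags are shorter than the published estimates because they must hold for every overlay in these classes.

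The claim that any single coincidence refutes every emulator is too strong, as Theorems 2 and 6 show. Our zero lag examples are kinematic, and we do not claim that they solve the field equations of any known theory. Overlays outside the three classes are constrained here only on average. Theories in which gravity waves share the light cones of matter \cite{SZ} are not emulators, and are untouched.

\end{document}
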